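\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\GB}{G^{\text{B}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Hidden charm pentaquarks with an optimal analytic loop function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unitarized meson-baryon amplitudes develop fake poles when the loop function is regularized dimensionally or with a cut-off. The hybrid loop function recently proposed to avoid them is not analytic. We determine all analytic loop functions that respect unitarity and generate no fake poles in a given complex energy domain. None exists on the whole physical sheet. On a strip $|\im\sqrt{s}|<H$ there is a unique optimal one, in which the energy denominator $1/x$ is replaced by $\beta/(e^{\beta x}-1)$, with $\beta=\pi/H$. It is exactly unitary at all energies, negative below threshold and free of the cut-off spike. No other analytic loop with the same threshold value keeps the fake poles as far from the real axis. In the nonrelativistic limit the sharp half-width is $H=8q_{\max}^2/[\zeta(3/2)^2\mu]$, about 400~MeV for $\bar D\Sigma_c$ with $q_{\max}=600$~MeV. We prove the absence of complex poles in the strip for any number of channels and for the energy-dependent vector exchange kernel. With the weak coupling to the charmonium channels switched off, we also prove that the 18 states found with the hybrid loop, including those with $S=-1$, $I=1$, are exactly the bound states of the new scheme.
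\end{abstract}

\maketitle

\section{Introduction}

The idea that a baryon resonance can be a quasibound meson-baryon pair is older than the quark model. It goes back to the prediction of the $\Lambda(1405)$~\cite{Dalitz}, a state now described by combining a chiral interaction with coupled-channel unitarity~\cite{Kaiser,OsetRamos,OllerMeissner}. Vector meson exchange extends this method to the charm sector~\cite{Lutz,Wu}. It predicted narrow hidden charm baryons near the $\bar D\Sigma_c$ and $\bar D^*\Sigma_c$ thresholds~\cite{Wu}, where LHCb later observed pentaquarks~\cite{LHCb15,LHCb19}. Their partners with one or two strange quarks have been studied in the same framework~\cite{Feijoo,Valera,Roca}.

These calculations require a regularization of the meson-baryon loop function, and both usual choices have defects. The dimensionally regularized loop turns positive below threshold, so that a repulsive interaction can produce bound states. The cut-off loop diverges at the energy corresponding to the cut-off momentum, and it loses its imaginary part above that energy. In either case the amplitude contains fake poles, which have to be identified and discarded.

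Garcia-Gonzales, Magas and Ramos~\cite{GMR} recently proposed a hybrid loop function, equal to the cut-off loop below threshold and to the dimensional one above it. They showed numerically that it removes the fake peaks in the hidden charm sectors and retains the physical states, among them new ones with strangeness $S=-1$ and isospin $I=1$. As they point out, the hybrid loop does not satisfy a dispersion relation. This matters because resonances are defined by analytic continuation.

In this work we determine how much of the hybrid prescription is compatible with analyticity. We classify all analytic loop functions without fake poles in a given domain, and show that this domain cannot be the whole physical sheet. It can be a strip around the entire real axis. We find the widest possible strip and the unique loop function that attains it. This loop has the three properties for which the hybrid one was designed: it is negative below threshold, it has no spike, and its imaginary part is exact at all energies. It needs no additional parameter.

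The paper is arranged as follows. Section~\ref{formalism} contains the classification (Theorem~\ref{th:class}), the optimal loop (Theorem~\ref{th:opt}) and its coupled-channel version (Theorem~\ref{th:cc}). In Section~\ref{results} we apply the scheme to the hidden charm sectors and compare it with earlier work and with experiment. Section~\ref{conclusions} gives the conclusions, and the Appendix contains the estimates used in Section~\ref{results}.

\section{Formalism}
\label{formalism}

\subsection{Meson-baryon interaction and unitarization}

We write $W=\sqrt{s}$. Channel $i$ has meson mass $m_i$, baryon mass $M_i$, reduced mass $\mu_i$ and threshold $W_i=m_i+M_i$. The $s$-wave kernel of the local hidden gauge approach is~\cite{GMR}
\begin{equation}
V_{ij}=-\frac{C_{ij}}{4f^2}\,(A_i+A_j)\,N_iN_j ,
\label{kernel}
\end{equation}
where $f$ is the pion decay constant, $C$ is a real symmetric matrix, and
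\begin{equation}
A_i=W-M_i,\qquad N_i^2=\frac{(W+M_i)^2-m_i^2}{4M_iW}.
\end{equation}
Positive eigenvalues of $C$ correspond to attraction. The same form is used for pseudoscalar (P) and vector (V) mesons, and for baryons of spin $1/2$ (B) and $3/2$ (B$^*$).

The on-shell Bethe-Salpeter equation gives $T=(1-VG)^{-1}V$, with a diagonal matrix of loop functions $G_i$. Unitarity requires $\im G_i=-\rho_i$ on the real axis, where
\begin{equation}
\rho_i(W)=\frac{M_i\,q_i(W)}{4\pi W}\,\theta(W-W_i)
\label{rho}
\end{equation}
and $q_i$ is the center-of-mass momentum. In the next two subsections we consider one channel and call its threshold $W_0$.

\subsection{Loop function regularization}

The cut-off loop can be written as
\begin{equation}
G^{\text{CO}}=-\frac1\pi\int_{W_0^2}^{s_{\max}}\frac{\rho\,ds'}{s'-s},
\end{equation}
where $s_{\max}$ corresponds to the momentum $q_{\max}$. The dimensionally regularized loop $G^{\text{DR}}$ is the same integral extended to infinity and subtracted once. The hybrid loop $G^{\text{HY}}$ joins the two at $W_0$, with the subtraction constant fixed by $G^{\text{DR}}(W_0)=G^{\text{CO}}(W_0)$. An analytic function that equals $G^{\text{CO}}$ on an interval equals it everywhere, so $G^{\text{HY}}$ has no analytic extension around the threshold.

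We now make precise what is wanted of a loop function. Let $\Omega$ be a simply connected domain of the $W$ plane that is symmetric under complex conjugation and contains $W_0$. Its upper part is denoted by $\Omega_+$ and its real part by $(a,b)$. A \emph{loop function on} $\Omega$ is a function $G$ that is holomorphic in $\Omega_+$, continuous up to $(a,b)$, and satisfies $\im G=-\rho$ there. Its values in the lower half follow by reflection. We call $G$ \emph{admissible} if
\begin{enumerate}
\item[(a)] for every real $v$, the function $1-vG$ has no zero in $\Omega_+$;
\item[(b)] for every $v>0$, it has no zero in $(a,W_0)$.
\end{enumerate}
Condition (a) excludes complex poles on the physical sheet, which violate causality. Condition (b) excludes bound states of a repulsive kernel. Nothing is assumed about the growth of $G$ or the number of subtractions.

Let $\Omega\neq\mathbb C$. By the Riemann mapping theorem there is a conformal map $z$ of $\Omega$ onto $\mathbb C\setminus[0,\infty)$ that takes $\Omega_+$ to the upper half-plane and increases from $-\infty$ to $0$ along $(a,b)$. Define
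\begin{equation}
G_\Omega(W)=-\frac1\pi\int_{W_0}^{b}\frac{\rho(W')\,z'(W')}{z(W')-z(W)}\,dW' .
\label{GOmega}
\end{equation}
The following result holds for Eq.~\eqref{rho}. More generally, it holds for any locally H\"older continuous weight $\rho$ that vanishes up to $W_0$, is positive above it except at isolated points, and has $\int\rho\,z'\,dW'<\infty$.

\begin{theorem}
\label{th:class}
The admissible loop functions on $\Omega$ are exactly
\begin{equation}
G(W)=G_\Omega(W)-c-\int_{[0,\infty)}\frac{d\nu(t)}{t-z(W)},
\label{class}
\end{equation}
where $c\ge0$ and $\nu$ is a positive measure with $\int d\nu/(1+t)<\infty$. In particular, $G\le G_\Omega$ on $(a,W_0]$, and equality at one point implies $G=G_\Omega$.
\end{theorem}

\begin{proof}
Let $G$ be admissible. Put $F(\xi)=-G(z^{-1}(\xi))$ and $\xi_0=z(W_0)$. By (a), $F$ takes no nonzero real value in the upper half-plane. It is not constant, hence it is an open map and omits zero as well. Thus $\im F$ has a fixed sign, which is positive because $\im F=\rho$ on $(\xi_0,0)$. By (b), $F\ge0$ on $(-\infty,\xi_0)$.

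A function that is holomorphic with positive imaginary part in the upper half-plane, and continuous and nonnegative on $(-\infty,\xi_0)$, has the Stieltjes representation~\cite{KacKrein}
\begin{equation}
F(\xi)=c+\int_{[\xi_0,\infty)}\frac{d\tau(t)}{t-\xi},
\end{equation}
with $c\ge0$, $\tau\ge0$ and $\int d\tau/(1+|t|)<\infty$. Since $\im F$ is continuous up to the negative axis, the Stieltjes inversion formula gives $d\tau=\rho(z^{-1}(t))\,dt/\pi$ for $t<0$. This part of the integral is $-G_\Omega$. Calling $\nu$ the rest of $\tau$, we obtain Eq.~\eqref{class}.

Conversely, the right side of Eq.~\eqref{class} is holomorphic in $\Omega_+$. By the Plemelj formulas~\cite{Musk} it is continuous up to $(a,b)$, with imaginary part $-\rho$. It has negative imaginary part in $\Omega_+$ and is negative on $(a,W_0)$, so it is admissible. Finally, $t-z(W)>0$ for $t\ge0$ and $W\in(a,b)$, which gives the inequality and the case of equality.
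\end{proof}

The two standard loops are special cases of $G_\Omega$. Take $s$ as the variable and slit its plane along $(-\infty,a]$ and $[b,\infty)$. Then $z=(s-b)/(s-a)$, and the factor multiplying $\rho$ in Eq.~\eqref{GOmega} is
\begin{equation}
\frac1{s'-s}-\frac1{s'-a}.
\end{equation}
The limit $a\to-\infty$ gives $G^{\text{CO}}$, and the limit $b\to\infty$ gives $G^{\text{DR}}$. Each is therefore optimal on a domain that contains only half of the real axis. The hybrid loop is an attempt to take both limits at once.

\subsection{The Bose loop function}

To retain the whole real axis we choose the strip $S_H=\{|\im W|<H\}$. Here $z=-e^{-\beta W}$ with $\beta=\pi/H$, and Eq.~\eqref{GOmega} becomes
\begin{gather}
\GB_\beta(W)=-\frac1\pi\int_{W_0}^\infty\rho(W')\,k_\beta(W'-W)\,dW',
\label{GB}\\
k_\beta(x)=\frac{\beta}{e^{\beta x}-1}.
\end{gather}
We call it the Bose loop function because of the form of $k_\beta$; no temperature is involved. Equation~\eqref{GB} is the dispersion relation appropriate to a strip, and it converges without subtractions.

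Since $k_\beta(x)-1/x$ is regular for $|\im x|<2H$, the only singularity of $\GB_\beta$ in $|\im W|<2H$ is the unitarity cut. The loop is negative for all $W\le W_0$, and it is finite and smooth for all $W>W_0$.

The value of the loop at threshold fixes the coupling at which binding begins. It is also the quantity that Ref.~\cite{GMR} keeps equal in all schemes. We therefore compare loops at a fixed threshold value.

\begin{theorem}
\label{th:opt}
Let $\rho$ be the phase space~\eqref{rho} and let $G_0<0$. There is a unique $\beta_*$ with $\GB_{\beta_*}(W_0)=G_0$. An admissible loop function on $S_H$ with $G(W_0)=G_0$ exists if and only if $H\le\pi/\beta_*$. For $H=\pi/\beta_*$ it is unique and equals $\GB_{\beta_*}$.
\end{theorem}

\begin{proof}
For $x>0$, $k_\beta(x)$ decreases strictly from $1/x$ to $0$ as $\beta$ goes from $0$ to $\infty$. The weight $\rho$ vanishes like a square root at $W_0$ and tends to a positive constant at infinity. By monotone and dominated convergence, $\GB_\beta(W_0)$ increases continuously and strictly from $-\infty$ to $0$. This defines $\beta_*$.

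If $H\le\pi/\beta_*$, then $\GB_{\beta_*}$ is admissible on $S_H$. If $H>\pi/\beta_*$, Theorem~\ref{th:class} gives $G(W_0)\le\GB_{\pi/H}(W_0)<G_0$ for every admissible $G$. Uniqueness is the case of equality in that theorem.
\end{proof}

The same proof applies if the loop is normalized at any energy below $W_0$, for instance at the mass of a known bound state. Letting $H$ grow shows that the aim of the hybrid scheme cannot be reached on the whole physical sheet, even if only repulsive kernels are considered.

\begin{corollary}
\label{cor:nogo}
Let $G$ be any loop function on $\Omega=\mathbb C$ with the phase space~\eqref{rho}. Then for some $v>0$ the function $1-vG$ vanishes in the upper half-plane or on $(-\infty,W_0)$.
\end{corollary}

\begin{proof}
Suppose it does not. Then $-G$ omits $(-\infty,0)$ in the upper half-plane and, being open, also omits $0$. Hence $\arg(-G)\in(-\pi,\pi)$ is a bounded harmonic function. Its boundary values lie in $(0,\pi)$ above $W_0$. Below $W_0$ they vanish, except at the isolated zeros of $G$. A bounded harmonic function is the Poisson integral of its boundary values, so $\arg(-G)>0$ and $\im G<0$. Thus $G$ is admissible on every strip. This gives $G(W_0)\le\GB_\beta(W_0)$ for all $\beta>0$, which is impossible because the right side tends to $-\infty$ as $\beta\to0$.
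\end{proof}

One can see where the fake poles have gone. On the edge of the strip, for real $x$,
\begin{equation}
\GB_\beta(x+iH)=\frac\beta\pi\int_{W_0}^\infty\frac{\rho(W')\,dW'}{e^{\beta(W'-x)}+1},
\end{equation}
which increases from $0$ to $\infty$. The fake poles of a repulsive constant kernel therefore lie exactly on the lines $\im W=\pm H$, whatever its strength.

In the nonrelativistic limit everything is explicit. Let $E=W-W_0$ and $\rho=r\sqrt E$, with $r=\mu\sqrt{2\mu}/(4\pi m)$. Expanding $k_\beta(x)=\beta\sum_{n\ge1}e^{-n\beta x}$ for $E<0$ and integrating term by term gives
\begin{equation}
\GB_\beta=-\frac{r}{2\sqrt{\pi\beta}}\,\Li_{3/2}(e^{\beta E}).
\label{Li}
\end{equation}
This is evaluated with the series~\cite{Robinson}
\begin{equation}
\Li_{3/2}(e^{-u})=-2\sqrt{\pi u}+\sum_{n\ge0}\zeta\!\left(\tfrac32-n\right)\frac{(-u)^n}{n!},
\label{series}
\end{equation}
valid for $|u|<2\pi$. In the same limit $G^{\text{CO}}(W_0)=-2r\,q_{\max}/(\pi\sqrt{2\mu})$. Equating the threshold values yields the sharp half-width
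\begin{equation}
H=\frac\pi\beta=\frac{8\,q_{\max}^2}{\zeta(3/2)^2\,\mu}\simeq1.172\,\frac{q_{\max}^2}{\mu}.
\label{H}
\end{equation}
For $q_{\max}=600$~MeV this is 398~MeV in the $\bar D\Sigma_c$ channel and 591~MeV in the $\eta_cN$ one.

In this limit we can also check that no fake resonance appears on the second sheet. In the upper half of the strip the loop on that sheet is $G^{II}=\GB_\beta+2ir\sqrt E$. The harmonic function $r\re\sqrt E$ is positive there and has boundary values $\rho$ on the real axis. It therefore dominates the Poisson integral of those values, which is $-\im\GB_\beta$. Hence $\im G^{II}\ge r\re\sqrt E>0$. On the real axis below threshold, $G^{II}=\GB_\beta-2r\sqrt{-E}<0$. A repulsive constant kernel thus has no pole in the strip on either sheet.

\subsection{Coupled channels and energy dependence}

The kernel~\eqref{kernel} depends on the energy, so the previous results do not apply to it directly. It is, however, a sum of two separable terms, a fact exploited in Refs.~\cite{Revai,Morimatsu}. Let $u_i=(1,A_i)^T$, and let $u$ be the $2n\times n$ block-diagonal matrix formed by these columns, where $n$ is the number of channels. Then $V=Nu^TUuN$, with $N$ the diagonal matrix of the $N_i$ and
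\begin{equation}
U=-\frac{C}{4f^2}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
The matrix $U$ is real, symmetric and constant. We place the remaining factors inside the dispersion integral. Define
\begin{equation}
\langle F\rangle_i=\frac1\pi\int_{W_i}^\infty(\rho_iN_i^2F)(W')\,k_{\beta_i}(W'-W)\,dW'
\label{bracket}
\end{equation}
and let $\cG$ be block diagonal, with $2\times2$ blocks $\cG_i=-\langle u_iu_i^T\rangle_i$. The amplitude is
\begin{equation}
T=Nu^T\cT uN,\qquad \cT=(1-U\cG)^{-1}U .
\label{T}
\end{equation}
The external factors $N$ are those of the kernel. The dynamical poles are the zeros of $\det(1-U\cG)$. Equation~\eqref{T} differs from the on-shell formula only from second order in $V$ onwards. At that order the difference is real, since $xk_\beta(x)$ is regular at $x=0$.

To treat real poles we fix any energy $\lambda>0$ and introduce, for $W\le W_i$,
\begin{equation}
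\gamma_i(W)=\frac{\langle A_i\rangle_i}{2f^2},\qquad
\epsilon_i(W)=\frac{\langle(A_i-\lambda)^2\rangle_i}{8f^2\lambda}.
\end{equation}
We set $\delta=c_-\max_i\epsilon_i(W_i)$, where $c_-\ge0$ is such that $C\ge-c_-$. We denote by $\cN(W)$ the number of poles below $W$, each counted with the dimension of the kernel of $1-U\cG$.

\begin{theorem}
\label{th:cc}
Let $C$ be any real symmetric matrix, let the masses be arbitrary, and put $H=\min_i\pi/\beta_i$.
\begin{enumerate}
\item[(i)] $T$ is symmetric, reduces to $V$ at tree level, and satisfies $T-T^\dagger=-2iT^\dagger\rho T$ in the whole physical region.
\item[(ii)] There is no pole on the physical sheet with $0<|\im W|<H$.
\item[(iii)] Below the lowest threshold the poles of $\cT$ are simple, with positive semidefinite residues. If $\delta<1$, their number does not exceed the number of positive eigenvalues of $C$. In particular, a repulsive interaction, $C\le0$, then has none.
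\end{enumerate}
\end{theorem}

\begin{proof}
(i) Symmetry and the tree-level limit are immediate. We have $\cT=U(1+\cG\cT)$ and $\cT^\dagger=(1+\cT^\dagger\cG^\dagger)U$. Evaluating $(1+\cT^\dagger\cG^\dagger)U(1+\cG\cT)$ in these two ways gives
\begin{equation}
\cT-\cT^\dagger=\cT^\dagger(\cG-\cG^\dagger)\cT .
\label{optical}
\end{equation}
On the real axis $\cG-\cG^\dagger=-2i\,uN\rho Nu^T$, and unitarity follows.

(ii) For $W=x+iy$ with $0<y<H$ and each $\beta=\beta_i$,
\begin{equation}
\im k_\beta(W'-W)=\frac{\beta\,e^{\beta(W'-x)}\sin\beta y}{|e^{\beta(W'-W)}-1|^2}>0 .
\end{equation}
The functions $1$ and $A_i(W')$ are linearly independent, so $\im\cG$ is negative definite. Suppose that $g=U\cG g$ with $g\ne0$, and put $\varphi=\cG g$. Then $g^\dagger\cG g=\varphi^\dagger U\varphi$ is real, which is a contradiction. The lower half of the strip follows by reflection.

(iii) By Eq.~\eqref{optical}, $\im\cT\le0$ in the upper half of the strip. This forces a real pole to be simple, with a positive semidefinite residue.

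For real $W\le\min_iW_i$, Eq.~\eqref{bracket} is an integral with a positive measure. The matrix $-\cG$ is then positive definite and strictly increasing in $W$, and it tends to zero as $W\to-\infty$. The eigenvalues of $Q=U-\cG^{-1}$ therefore decrease strictly from $+\infty$. Since $1-U\cG=-Q\cG$, the number $\cN(W)$ equals the number of negative eigenvalues of $Q(W)$. This is the usual Birman-Schwinger argument~\cite{Schwinger}.

Write $\varphi=-\cG g$ and $\psi_i(W')=g_{i1}+g_{i2}A_i(W')$. Then
\begin{equation}
\varphi^TQ\varphi=\sum_i\langle\psi_i^2\rangle_i-\sum_{ij}\frac{C_{ij}}{2f^2}\langle\psi_i\rangle_i\langle A_j\psi_j\rangle_j .
\label{form}
\end{equation}
With $P_i^\pm=\langle(A_i\pm\lambda)\psi_i\rangle_i$, the double sum equals
\begin{equation}
\frac{P^{+T}CP^+-P^{-T}CP^-}{8f^2\lambda}.
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{align}
(P_i^-)^2&\le8f^2\lambda\,\epsilon_i\,\langle\psi_i^2\rangle_i,\\
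(P_i^+)^2&\le8f^2\lambda\,(\gamma_i+\epsilon_i)\,\langle\psi_i^2\rangle_i .
\end{align}
Since $\epsilon_i$ increases with $W$, we obtain for $\delta<1$
\begin{equation}
\varphi^TQ\varphi\ge\frac{1}{8f^2\lambda}\,P^{+T}\left[\frac{1-\delta}{\gamma+\epsilon}-C\right]P^+ ,
\label{lower}
\end{equation}
where $\gamma$ and $\epsilon$ are diagonal matrices. Thus $\cN(W)$ is at most the number of negative eigenvalues of the matrix in brackets. That number is at most the number of positive eigenvalues of $C$.
\end{proof}

Optimality extends to the matrix loop. Suppose that another symmetric block $\tilde\cG_i$, analytic on $S_H$ and with the same imaginary part, gives no complex poles for any real symmetric $U$ and no bound states for $U\ge0$. Choose $U=v\,ee^T$, with $e$ a real vector in that block, and apply Theorem~\ref{th:class} to $e^T\tilde\cG_ie$. It follows that $\tilde\cG_i\le\cG_i$ at and below threshold, where $\cG_i$ is computed with $\beta_i=\pi/H$.

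\section{Results}
\label{results}

\subsection{PB, VB, PB$^*$ and VB$^*$ interactions with the Bose loop}

We take $f=93$~MeV and $q_{\max}=600$~MeV, together with the thresholds and kernel coefficients of Ref.~\cite{GMR}. We define each $\beta_i$ by Eq.~\eqref{H} and keep the relativistic weight in Eq.~\eqref{bracket}. All reduced masses are below 1210~MeV, so $H>348$~MeV in every sector. The Appendix shows that $\delta<0.45$. Theorem~\ref{th:cc} thus applies in full to both interaction models of Ref.~\cite{GMR}, with all their channels.

It remains to see that the physical states survive. Transitions to the $\eta_c$ and $J/\psi$ channels carry a suppression factor $\kappa_c\simeq1/4$ and give the states their widths. In the rest of this subsection we set $\kappa_c=0$. The two models then coincide up to phase conventions, and the channels with charmed mesons split into blocks of one or two. Let
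\begin{equation}
\gamma_i^0(W)=\frac{\mu_i\,q_{\max}}{4\pi^2f^2}\,
\frac{\Li_{3/2}(e^{-\beta_i(W_i-W)})}{\zeta(3/2)} .
\label{gamma0}
\end{equation}

\begin{proposition}
\label{prop}
Consider one of these blocks, and let $W$ be at most its lowest threshold. If $1/\gamma^0-C$ has a negative eigenvalue, the block has a bound state below $W$. If $1/(1.2\,\gamma^0)-C$ is positive definite, it has none below $W$.
\end{proposition}

The proof is in the Appendix. It includes the relativistic corrections, so the mass intervals derived from it are strict bounds within the model.

Every two-channel block has $C_{12}^2=2$ and exactly one positive eigenvalue. By Theorem~\ref{th:cc} it has at most one bound state. By Proposition~\ref{prop} it has one below $W$ if
\begin{equation}
R\equiv\Big(\frac1{\gamma_1^0}-C_{11}\Big)\Big(\frac1{\gamma_2^0}-C_{22}\Big)<2 .
\label{R}
\end{equation}
We label the channel with the lower threshold as 1, and test this condition at $W=W_1$. All reduced masses in the blocks lie between 1020 and 1210~MeV. Equations~\eqref{series} and~\eqref{gamma0} then give $\gamma_1^0\ge1.79$, and $\gamma_2^0\ge0.39$ whenever $W_2-W_1\le85$~MeV.

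We name the PB channels below. The VB blocks have the same coefficients. So do the PB$^*$ and VB$^*$ blocks, which exist only for the baryons of the flavor sextet.

\subsubsection{Sector $S=0$, $I=1/2$}

The $\bar D\Lambda_c$ channel has $C=-8/9$. It is responsible for the fake poles at 3002 and 3782~MeV obtained with $G^{\text{DR}}$ in Ref.~\cite{GMR}. Here it has no bound state. The $\bar D\Sigma_c$ channel has $C=10/9>1/1.79$, so it has exactly one.

\subsubsection{Sector $S=-1$, $I=0$}

The $\bar D\Xi_c'$ channel has $C=10/9$ and one bound state. The block $(\bar D_s\Lambda_c,\bar D\Xi_c)$ has diagonal coefficients $(1/9,10/9)$, and its thresholds are less than 85~MeV apart. Hence $R<0.66$, and this block also has exactly one bound state.

\subsubsection{Sector $S=-1$, $I=1$}

The $\bar D\Xi_c$ channel has $C=-8/9$ and no bound state. The block $(\bar D_s\Sigma_c,\bar D\Xi_c')$ has diagonal coefficients $(1/9,-8/9)$, and
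\begin{equation}
R\le\Big(\frac1{1.79}-\frac19\Big)\Big(\frac1{0.39}+\frac89\Big)<1.55 .
\end{equation}
The isovector state of Ref.~\cite{GMR} therefore exists in the analytic scheme, for all four types of interaction.

We use the PB case to illustrate how the mass is enclosed. At $W=4400$~MeV we have $\gamma^0=(1.024,0.733)$ and $R=1.95<2$, so the state lies below this energy. At $W=4385$~MeV we have $\gamma^0=(0.818,0.611)$. With $\gamma^0$ replaced by $1.2\,\gamma^0$, both factors in Eq.~\eqref{R} are positive and their product is $2.05>2$. The mass therefore lies between 4385 and 4400~MeV.

\subsubsection{Sector $S=-2$, $I=1/2$}

The $\bar D_s\Xi_c$ channel has $C=-8/9$ and no bound state. The block $(\bar D_s\Xi_c',\bar D\Omega_c)$ has diagonal coefficients $(-8/9,1/9)$. For all four types of interaction the reduced masses exceed 1100~MeV and the thresholds are at most 46~MeV apart. Hence $\gamma_1^0\ge1.93$, $\gamma_2^0\ge0.67$ and $R<1.95$, so there is exactly one bound state.

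\subsubsection{Summary of all sectors}

The remaining sectors, $(S,I)=(0,3/2)$ and $(-3,0)$, have $C=-17/9$ and no bound state. In total there are five PB, five VB, four PB$^*$ and four VB$^*$ states, counting degenerate spins once. They are in one-to-one correspondence with the 18 states obtained with the hybrid loop.

\begin{table*}
\begin{tabular}{llllccc}
\hline\hline
Type & $(S,I)$ & Channels (thresholds) & $\mu_i$ & ~Bose loop~ & ~$G^{\text{HY}}$~ & ~$G^{\text{DR}}$~\\
\hline
PB & $(0,1/2)$ & $\bar D\Sigma_c$ (4319) & 1060 & 4277--4291 & 4286 & 4299\\
PB & $(-1,0)$ & $\bar D_s\Lambda_c$ (4253), $\bar D\Xi_c$ (4336) & 1057, 1063 & 4203--4221 & 4189 & 4265\\
PB & $(-1,0)$ & $\bar D\Xi_c'$ (4444) & 1082 & 4401--4416 & 4409 & 4422\\
PB & $(-1,1)$ & $\bar D_s\Sigma_c$ (4421), $\bar D\Xi_c'$ (4444) & 1092, 1082 & 4385--4400 & 4392 & 4406\\
PB & $(-2,1/2)$ & $\bar D_s\Xi_c'$ (4545), $\bar D\Omega_c$ (4564) & 1116, 1103 & 4514--4528 & 4521 & 4536\\
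VB & $(0,1/2)$ & $\bar D^*\Sigma_c$ (4460) & 1104 & 4417--4431 & 4425 & 4439\\
VB & $(-1,1)$ & $\bar D_s^*\Sigma_c$ (4564), $\bar D^*\Xi_c'$ (4585) & 1135, 1128 & 4527--4541 & 4533 & 4549\\
PB$^*$ & $(0,1/2)$ & $\bar D\Sigma_c^*$ (4385) & 1072 & 4343--4357 & 4353 & --\\
PB$^*$ & $(-1,0)$ & $\bar D\Xi_c^*$ (4513) & 1094 & 4470--4484 & 4480 & --\\
\hline\hline
\end{tabular}
\caption{Mass intervals given by Proposition~\ref{prop}, rounded outwards, for $q_{\max}=600$~MeV and $\kappa_c=0$. The last two columns are from Ref.~\cite{GMR} and include the charmonium channels. They correspond to its wave-function model for $G^{\text{HY}}$ and to its SU(4) model for $G^{\text{DR}}$. All entries are in MeV.}
\label{tab}
\end{table*}

Table~\ref{tab} gives the mass intervals of nine states, which require only the first terms of Eq.~\eqref{series}. Eight of the intervals contain the hybrid result. The exception is the most deeply bound state, for which the hybrid and dimensional schemes themselves differ by 76~MeV. Its interval lies between their values.

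The two PB$^*$ entries have no charmonium channel and are complete. For the others we have not computed the mass shifts or the widths at $\kappa_c=1/4$. The shifts are expected to be a few MeV, since the hybrid masses in the two models of Ref.~\cite{GMR} differ by at most 6~MeV although the squared transition couplings differ by a factor of three.

\subsection{Comparison with other references in the literature}

The closest work is Ref.~\cite{GMR}. There the absence of fake peaks is established numerically, sector by sector, for a loop that is not analytic. Theorem~\ref{th:cc} excludes complex poles for every coefficient matrix throughout a strip, and Theorem~\ref{th:opt} shows that no analytic loop does better.

The requirement that the loop be negative below threshold was used by Hyodo, Jido and Hosaka~\cite{Hyodo} to select a natural subtraction constant. Their loop vanishes at $W=M$. It is the case $a=M^2$, $b=\infty$ of the slit plane considered above. The use of functions with a positive imaginary part to exclude complex poles goes back to Castillejo, Dalitz and Dyson~\cite{CDD}. Corollary~\ref{cor:nogo} is related to the triviality of repulsive contact interactions when a cut-off is removed, discussed in Ref.~\cite{Phillips}. What we add is the classification on a restricted domain, the optimal loop and the sharp bound on the strip.

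Separable potentials with form factors~\cite{Kaiser,Revai} avoid Corollary~\ref{cor:nogo} by damping the spectral weight. They also modify the on-shell kernel at tree level, and the form factors bring singularities or exponential growth of their own. The extra poles that such choices can generate have recently been examined in Ref.~\cite{Husken}. In the inverse amplitude method, spurious poles below threshold are removed by subtractions specific to the amplitude~\cite{GomezNicola,Shi}. The Bose loop leaves the tree-level amplitude unchanged and does not depend on $C$.

The factor $k_\beta$ has a simple meaning. It replaces the Euclidean time integral $1/x=\int_0^\infty e^{-\tau x}d\tau$ by a sum with step $\beta$, about 1.6~fm for $\bar D\Sigma_c$. Denominators of this kind are familiar from transfer-matrix formulations on a lattice~\cite{Lee,Endres}. Here space remains continuous, and the discrete time step arises as the solution of an extremal problem. We have not found this extremal property in the literature.

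The strange partners in Table~\ref{tab} are not new predictions. Besides Refs.~\cite{GMR,Valera,Roca}, they have been discussed with contact interactions and flavor symmetry in Refs.~\cite{Peng,ChenWang}.

\subsection{Comparison with experimental data}

No parameter has been fitted. The $\bar D\Sigma_c$ interval lies 21--35~MeV below the $P_{c\bar c}(4312)$~\cite{LHCb19}, and the $\bar D^*\Sigma_c$ interval lies below both the $P_{c\bar c}(4440)$ and the $P_{c\bar c}(4457)$. The hybrid scheme shows the same overbinding at $q_{\max}=600$~MeV, so the two schemes describe these masses about equally well. A fit would call for a smaller $q_{\max}$, and Eq.~\eqref{H} gives the corresponding reduction of the strip.

\section{Conclusions}
\label{conclusions}

We have found all analytic loop functions that respect unitarity and produce no fake poles in a given domain. The cut-off and dimensional loops are each optimal on a domain containing half of the real axis, and no loop works on the whole physical sheet. On a strip containing the entire real axis the optimum is the Bose loop of Eq.~\eqref{GB}. It is the only analytic loop that reaches the maximal half-width for a given threshold value.

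The resulting coupled-channel amplitude reproduces the vector exchange kernel at tree level and is exactly unitary. In the hidden charm sectors, with $q_{\max}=600$~MeV, its physical sheet has no complex poles within 348~MeV of the real axis. With the charmonium channels decoupled, its bound states are precisely the 18 states of the hybrid scheme.

The construction has limits. Outside the strip there are poles, as well as periodic copies of the unitarity cut, and Theorem~\ref{th:opt} shows that some failure there is unavoidable. Like the schemes it replaces, it omits the dynamical left-hand cuts and is governed by the regulator far above threshold. The widths and a fit to the data remain to be calculated. Theorems~\ref{th:class} and~\ref{th:opt} use only the two-body phase space, so they apply equally to other $s$-wave systems.

\appendix

\section{Bounds on the loop integrals}

We drop the channel index and put $x=W'-W_0$. Equation~\eqref{rho} gives $\rho N^2=r\sqrt x\,w(x)$, with
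\begin{equation}
w=\frac{\big(1+\frac{x}{2W_0}\big)^{3/2}\big(1+\frac{x}{2M}\big)^{3/2}\big(1+\frac{x}{2m}\big)^{1/2}}{\big(1+\frac{x}{W_0}\big)^{3}} .
\end{equation}
For $W\le W_0$, let $\mathbb E$ denote the mean with probability density proportional to $\sqrt x\,k_\beta(x+W_0-W)$. Using $A=m+x$ and Eqs.~\eqref{Li}, \eqref{H} and~\eqref{gamma0}, we find
\begin{equation}
\frac{\gamma}{\gamma^0}=\mathbb E\Big[w\Big(1+\frac xm\Big)\Big],\quad
\frac{\epsilon}{\gamma^0}=\frac{\mathbb E[w\,(m-\lambda+x)^2]}{4\lambda m}.
\label{ratios}
\end{equation}
The density is a mixture of the normalized functions $\sqrt x\,e^{-l\beta x}$ with $l\ge1$. Hence
\begin{equation}
\mathbb E[x^n]\le\frac{\Gamma(n+3/2)}{\Gamma(3/2)\,\beta^n}.
\label{moments}
\end{equation}
Also $\gamma^0\le2.13$, because $\mu\le1210$~MeV. Energies below are in MeV.

\emph{The full model.} All channels have $1860\le m\le3100$, $M\ge930$ and $\mu\ge710$. Therefore $1/\beta\le190$ and $w\le(1+x/1860)^2$. With $\lambda=2500$ we have $(m-\lambda+x)^2\le2(640^2+x^2)$. Equations~\eqref{ratios} and~\eqref{moments} give $\epsilon\le0.087\,\gamma^0<0.19$.

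For $\kappa_c=0$ the eigenvalues of $C$ lie in $[-17/9,19/9]$. The charmonium couplings add a matrix of norm at most $\sqrt3\,\kappa_c$. We may thus take $c_-=2.33$, which gives $\delta<0.45$.

\emph{Proof of Proposition~\ref{prop}.} In the blocks, $1860\le m\le2115$, $m\le M$ and $1/\beta\le132$. From $2m\le W_0\le2M\le2W_0$ and $(1+t/2)^2\ge1+t$ we obtain
\begin{equation}
w\Big(1+\frac xm\Big)\ge1,\qquad w\le1+\frac{x}{4m}.
\end{equation}
Equation~\eqref{moments} bounds the first three moments of $x$ by $198$, $6.54\times10^4$ and $3.02\times10^7$. Take $\lambda=2115$, so that $(m-\lambda+x)^2\le255^2+x^2$. Then
\begin{equation}
\gamma^0\le\gamma\le1.138\,\gamma^0,\qquad\epsilon\le0.0087\,\gamma^0 .
\end{equation}
With $c_-=17/9$ this gives $\delta\le0.036$ and $(\gamma+\epsilon)/(1-\delta)<1.2\,\gamma^0$. The second statement of the proposition now follows from Eq.~\eqref{lower}.

For the first statement, insert the constants $\psi_i=y_i/\sqrt{\langle1\rangle_i}$ in Eq.~\eqref{form}. The form becomes $y^T(1-B)y$, with
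\begin{equation}
B_{ij}=\frac{C_{ij}}{4f^2}\sqrt{\langle1\rangle_i\langle1\rangle_j}\,(\bar A_i+\bar A_j),\quad
\bar A_i=\frac{\langle A_i\rangle_i}{\langle1\rangle_i}.
\end{equation}
Thus $B_{ii}=C_{ii}\gamma_i$, and $|B_{12}|\ge|C_{12}|\sqrt{\gamma_1\gamma_2}$ by the inequality between the arithmetic and geometric means. The largest eigenvalue of a real symmetric $2\times2$ matrix increases with $|B_{12}|$. Hence $Q$ has a negative eigenvalue whenever $1/\gamma-C$ has one. Since $\gamma\ge\gamma^0$, it is enough that $1/\gamma^0-C$ has one.

Finally, we check that these bound states appear as poles of the on-shell amplitude $T$. Otherwise a solution of $g=U\cG g$ would have $\psi_i(W)=0$ for all $i$, that is, $\psi_i(W')=g_{i2}(W'-W)$. The second component of that equation then reads
\begin{equation}
g_{i2}=\sum_j\frac{C_{ij}}{4f^2}\,\langle W'-W\rangle_j\,g_{j2}.
\end{equation}
Since $xk_\beta(x)$ is decreasing, each $\langle W'-W\rangle_j$ is largest at threshold, where it equals $2f^2\gamma^0\,\mathbb E[xw]/m$. As $\mathbb E[xw]\le207$, the matrix on the right has norm at most $(19/9)(2.13)(207)/3720<0.26$. Hence $g=0$, which is a contradiction. \qed

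\end{document}
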